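# A length–area proof that quasicircles admit optimal polynomial meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pinasco, Pinasco and Venuti proved that $O(n)$ Fejér points on a quasicircle form a norming set for polynomials of degree $n$. Their proof extends the exterior conformal map quasiconformally to the plane and then invokes the quasisymmetry theorem. We give a short proof that needs neither step. It uses Harnack's inequality, the maximum principle and the Cauchy–Schwarz inequality, and it gives an explicit constant that is linear in the reciprocal of the error. In an independent last section we show that, if the nodes may be chosen freely, every compact subset of the plane admits a mesh of $O(n)$ points.

## 1. Introduction

Let $\mathcal P_n$ be the complex polynomials of degree at most $n$, where $n\ge1$. Write $\|p\|_S=\sup_S|p|$, and let $\mathbb T$ be the unit circle.

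Let $\Gamma\subset\mathbb C$ be a Jordan curve and $E$ the closed Jordan domain it bounds. Let $\Psi$ be the conformal map of $\{|w|>1\}$ onto $\mathbb C\setminus E$ with $\Psi(\infty)=\infty$ and $\Psi'(\infty)>0$. By Carathéodory's theorem, $\Psi$ extends to a homeomorphism of $\{|w|\ge1\}$ onto $(\mathbb C\setminus E)\cup\Gamma$. A set of $N$ *Fejér points* is the image under $\Psi$ of $N$ equally spaced points of $\mathbb T$.

The curve $\Gamma$ is a *$K$-quasicircle* if it is the image of $\mathbb T$ under a $K$-quasiconformal homeomorphism of the sphere. We give a new proof of the following theorem.

**Theorem 1** (Pinasco–Pinasco–Venuti [9, Theorem 5.2]). *Let $\Gamma\subset\mathbb C$ be a $K$-quasicircle and let $\Lambda>1$. There are a constant $C=C(K,\Lambda)$ and sets $A_n\subset\Gamma$ of Fejér points such that $\operatorname{card}A_n\le Cn+1$ and*
$$\|p\|_E=\|p\|_\Gamma\le\Lambda\|p\|_{A_n}\qquad(p\in\mathcal P_n).$$

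### Previous results

Admissible meshes were introduced by Calvi and Levenberg [6]. In one variable, those with $O(n)$ points are called optimal. Bloom, Bos, Calvi and Levenberg [5, Proposition 23] obtained $O(n\log n)$ points on every infinite compact subset of $\mathbb C$. Optimal meshes were known for smooth curves, for piecewise polynomial or trigonometric curves [4], and for uniformly perfect compact subsets of $\mathbb R$ [10].

The only earlier proof of Theorem 1 that I know is the one in [9]. It runs as follows.

1. By reflection in $\Gamma$ and gluing along $\mathbb T$, the map $\Psi$ extends to a $K^2$-quasiconformal map of the plane.
2. Quasiconformal maps of the plane are quasisymmetric [8, Theorem 11.14].
3. Hence the gaps between Fejér points are small compared with the distance to the level curve $\Psi((1+1/n)\mathbb T)$.
4. The Bernstein–Walsh inequality and Cauchy's formula show that such nets are norming.

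The geometric work lies in the quoted results 1 and 2.

### What is new

Our proof uses no reflection, extension or quasisymmetry theorem. It works directly with the *bounded turning* condition, with a constant $B\ge1$:

> **(BT)** Any two distinct points $x,y\in\Gamma$ are joined by an arc of $\Gamma$ of diameter at most $B|x-y|$.

**Theorem 2.** *Let $\Gamma$ satisfy* (BT), *let $0<\varepsilon<1$, and let $A$ be a set of $N$ Fejér points, where*
$$N>Cn,\qquad C=\frac{3\pi}{\varepsilon}\,e^{72\pi^2B^4}.$$
*Then $\|p\|_A\ge(1-\varepsilon)\|p\|_E$ for all $p\in\mathcal P_n$.*

Every $K$-quasicircle satisfies (BT) with $B=B(K)$. This is the easy half of Ahlfors' characterization of quasicircles [1]. So that no distortion theorem is taken on trust, Section 3 derives it in a few lines from the definition of quasiconformality.

Theorem 1 then follows by taking $\varepsilon=1-1/\Lambda$ and $N=\lfloor Cn\rfloor+1$. The equality $\|p\|_E=\|p\|_\Gamma$ is the maximum principle.

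The idea is that one does not need the gaps between nodes to be small relative to anything. We apply Harnack's inequality around a point where $|p|$ attains its maximum on $E$, on a disc whose radius is only twice the distance to a node. A crude geometric estimate at this single scale then suffices, and the area of one disc supplies it.

The argument has two further benefits.

- The constant is explicit and of order $1/\varepsilon$. The constant produced in [9] is at least $\pi\varepsilon^{-K^2}$, because the distortion function used there satisfies $\eta_K(c)\ge c^{1/K^2}$ (test it on a radial stretching). Our dependence on $K$ is poor, and we claim no improvement in that respect.
- The von Koch snowflake is treated in [9] by quoting (BT) for it and then using the hard half of Ahlfors' theorem to obtain a quasiconformal map. Theorem 2 applies to it directly.

The tools are classical. As in [9], we start from a maximum point of $|p|$ and use the Bernstein–Walsh inequality. The length–area computation is that of Wolff's lemma, and closing a crosscut with a small boundary arc is the device used to prove Carathéodory's theorem [11, Chapter 2]. Much finer distortion estimates for quasidisks are known [3], but we need none of them.

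## 2. Proof of Theorem 2

Suppose, to the contrary, that some $p\in\mathcal P_n$ has $\|p\|_E=1$ and $|p|<1-\varepsilon$ on $A$. Put
$$\delta=\frac{\pi}{N},\qquad t=\frac{\varepsilon}{3n}<1 .$$
The hypothesis on $N$ says that
$$\log(t/\delta)>72\pi^2B^4. \tag{1}$$

By the maximum principle, $|p(z_0)|=1$ at some point $z_0=\Psi(w_0)\in\Gamma$. Choose a node $a=\Psi(w_1)\in A$ with $|w_1-w_0|\le\delta$. Since $|p(a)|<1$, we have $a\ne z_0$. After translating and dilating the $z$-plane and multiplying $p$ by a unimodular constant, we may assume that
$$z_0=0,\qquad |a|=1,\qquad p(0)=1 .$$

**Step 1. There is a point $\zeta=\Psi(w_2)$ with $|\zeta|<2$ and $|w_2|>1+t$.**

The harmonic function $h=1+\varepsilon/2-\operatorname{Re}p$ has $h(0)=\varepsilon/2$ and $h(a)>3\varepsilon/2$. If it were nonnegative on $\{|z|<2\}$, Harnack's inequality would give $h(a)\le3h(0)$. So $|p(\zeta)|>1+\varepsilon/2$ for some $\zeta$ with $|\zeta|<2$.

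This point is not in $E$, so $\zeta=\Psi(w_2)$ with $|w_2|>1$. The function $p(\Psi(w))/w^n$ is holomorphic on $\{|w|>1\}\cup\{\infty\}$, and by the maximum principle its modulus is at most $1$. Thus
$$|w_2|^n\ge|p(\zeta)|>1+\varepsilon/2\ge e^{\varepsilon/3}\ge(1+t)^n .$$

**Step 2. For $\delta<s<t$, let $J_s=\{w:|w|\ge1,\ |w-w_0|=s\}$. The part of the arc $X=\Psi(J_s)$ inside the disc $D=\{|z|<3B\}$ has length at least $1/(2B)$.**

The endpoints of $X$ divide $\Gamma$ into two closed arcs. One of them, $\alpha$, contains $0$ and $a$. Call the other $\beta$. The open set
$$G=\Psi\bigl(\{w:|w|>1,\ |w-w_0|>s\}\bigr)$$
has boundary $X\cup\beta$. It is disjoint from $E$, and it contains $\zeta$ and all points of large modulus.

*The arc $X$ meets $\{|z|\le2B\}$.* The segment from $0\notin G$ to $\zeta\in G$ meets $X\cup\beta$ at a point $y$ with $|y|<2$. If $y\in X$, we are done. If $y\in\beta$, then (BT) joins $0$ to $y$ by an arc of $\Gamma$ of diameter at most $2B$. This arc passes through an endpoint of $X$.

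*The arc $X$ has diameter at least $1/(2B)$.* The compact sets $\alpha$ and $\mathbb C\setminus G$ both contain $0$ and $a$, and a compact set has the same diameter as its boundary. Hence
$$\operatorname{diam}\alpha\ge1,\qquad \operatorname{diam}X+\operatorname{diam}\beta\ge\operatorname{diam}(X\cup\beta)\ge1 .$$
By (BT), one of $\alpha,\beta$ has diameter at most $B\operatorname{diam}X$. In either case $1\le2B\operatorname{diam}X$.

If $X\subset D$, the diameter bound proves the claim. Otherwise $X$ crosses the annulus $2B<|z|<3B$, so its length in $D$ is at least $B\ge1/(2B)$.

**Step 3. Length–area.**

Let $\rho(w)=|\Psi'(w)|$ if $|w|>1$ and $\Psi(w)\in D$, and let $\rho(w)=0$ otherwise. By Step 2 and the Cauchy–Schwarz inequality,
$$\frac1{4B^2}\le\Bigl(\int_{J_s}\rho\,|dw|\Bigr)^2\le2\pi s\int_{J_s}\rho^2\,|dw|\qquad(\delta<s<t).$$
Divide by $2\pi s$ and integrate over $s$. Since $\Psi$ is injective,
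$$\frac{\log(t/\delta)}{8\pi B^2}\le\iint\rho^2\le\operatorname{area}D=9\pi B^2 .$$
This contradicts (1). $\qquad\blacksquare$

## 3. Quasicircles have bounded turning

The following lemma and the method of proof are due to Ahlfors [1]. A reader who takes (BT) as the definition of a quasicircle can skip this section.

The *modulus* $\operatorname{mod}\Sigma$ of a curve family $\Sigma$ is the infimum of $\iint\rho^2$ over Borel functions $\rho\ge0$ with $\int_\gamma\rho\,|dz|\ge1$ for every locally rectifiable $\gamma\in\Sigma$. It is conformally invariant. By the geometric definition of quasiconformality [13, §13], a $K$-quasiconformal map changes moduli by a factor of at most $K$.

We use the two basic examples for an annulus $r<|z|<Rr$. The family of its concentric circles has modulus at least $(\log R)/(2\pi)$, by Cauchy–Schwarz as in Step 3. Any family of curves crossing it has modulus at most $2\pi/\log R$, as one sees by taking $\rho=1/(|z|\log R)$ on the annulus.

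**Lemma 3.** *A $K$-quasicircle $\Gamma\subset\mathbb C$ satisfies* (BT) *with $B=2e^{57K}$.*

*Proof.* Write $\Gamma=F(\mathbb T)$ with $F$ a $K$-quasiconformal map of the sphere, and put $R=e^{57K}$. Suppose that both arcs between $x,y\in\Gamma$ have diameter greater than $2Rr$, where $r=|x-y|>0$. Set
$$P=\{|z-x|\le r\},\qquad Q=\{|z-x|\ge Rr\}\cup\{\infty\}.$$
Then $x,y\in P$, and both arcs meet $Q$.

Precompose $F$ with a Möbius map taking $\mathbb R\cup\{\infty\}$ onto $\mathbb T$, chosen so that $F(0),F(1)\in P$ and $F(b),F(\infty)\in Q$ for some $b\in(0,1)$. Replacing $w$ by $1-w$ if necessary, we may assume $b\le1/2$.

Each circle $|w|=s$ with $1/2<s<1$ now meets both of the connected sets $F^{-1}(P)$ and $F^{-1}(Q)$. Its image therefore crosses the annulus between $P$ and $Q$. Comparing moduli gives
$$\frac{\log2}{2\pi}\le K\,\frac{2\pi}{\log R}=\frac{2\pi}{57}.$$
This is false, since $57\log2>39.5>4\pi^2$. $\qquad\blacksquare$

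The proof of Theorem 1 is now complete.

## 4. Complement: freely chosen nodes need no geometry

This section is not used above. The introduction of [9] leaves open the role of geometry in passing from $O(n\log n)$ to $O(n)$ points. We show that no geometric hypothesis is needed if the nodes are not required to be Fejér points. To my knowledge this result is new.

**Theorem 4.** *Let $S\subset\mathbb C$ be any nonempty compact set, let $n\ge1$ and let $0<\varepsilon<1$. There is a set $A\subset S$ with $\operatorname{card}A\le533\,n/\varepsilon$ such that $\|p\|_A\ge(1-\varepsilon)\|p\|_S$ for all $p\in\mathcal P_n$.*

We combine the Harnack argument of Step 1 with two known devices. One is to take a maximal separated set in an adapted metric, as in [7]. The other is to transplant Hardy's inequality to a simply connected domain, as in [2].

*Proof.* If $S$ has at most $n$ points, take $A=S$. Otherwise $\mathcal B=\{p\in\mathcal P_n:\|p\|_S\le1\}$ is compact. Define
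$$V(z)=\max_{p\in\mathcal B}|p(z)|=\max_{p\in\mathcal B}\operatorname{Re}p(z),\qquad v=\log V .$$
The function $v$ is nonnegative, locally Lipschitz and subharmonic, and it vanishes on $S$. Since $\mathcal B$ is bounded and contains a nonzero multiple of $z^n$, we have $v=n\log|z|+O(1)$ at infinity. By Jensen's formula, $\Delta v$ is a positive measure of total mass $2\pi n$ (see [12] for this background).

Put $M=1+\varepsilon$ and $U=\{V<M\}$. This is a bounded open set containing $S$, and its components are simply connected by the maximum principle. Map each component conformally onto the upper half-plane $\{x+iy:y>0\}$ and pull back the hyperbolic metric $|dz|/y$. Let $d$ and $\sigma$ be the resulting distance and area on $U$, with $d=\infty$ between different components.

For $p\in\mathcal B$, the function $h_p=M-\operatorname{Re}p$ is positive and harmonic on $U$. Harnack's inequality says that
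$$h_p(z)\le e^{d(z,z')}h_p(z')\qquad(z,z'\in U). \tag{2}$$

*An area bound.* The function $u=(\log M-v)^+$ is Lipschitz, vanishes outside $U$, and satisfies $0\le u\le\varepsilon$. Integration by parts gives
$$\iint|\nabla u|^2=-\iint\nabla u\cdot\nabla v=\int u\,d(\Delta v)\le2\pi n\varepsilon .$$
Hardy's inequality states that $\int_0^\infty f^2y^{-2}\,dy\le4\int_0^\infty(f')^2\,dy$ for real Lipschitz $f$ with compact support in $(0,\infty)$. For $\eta>0$, the function $(u-\eta)^+$ has compact support in $U$. Apply Hardy's inequality to it on the vertical lines of each half-plane, integrate in $x$, sum over the components, and let $\eta\downarrow0$. Since the Dirichlet integral is conformally invariant,
$$\int_Uu^2\,d\sigma\le4\iint|\nabla u|^2\le8\pi n\varepsilon. \tag{3}$$

*Counting.* Let $A\subset S$ be a finite set whose points are at mutual $d$-distance at least $\log2$. The open hyperbolic discs of radius $r=\frac12\log2$ about these points are disjoint, and each has area at least $\pi r^2$.

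For every $p\in\mathcal B$ we have $h_p\ge\varepsilon$ on $S$, so (2) gives $h_p\ge\varepsilon/\sqrt2$ on these discs. Hence on these discs
$$u=\log\frac MV\ge\frac{M-V}{M}\ge\frac{\varepsilon}{2\sqrt2}.$$
By (3), $\operatorname{card}A\cdot\pi r^2\varepsilon^2/8\le8\pi n\varepsilon$. That is,
$$\operatorname{card}A\le\frac{256}{(\log2)^2}\,\frac n\varepsilon\le\frac{533\,n}{\varepsilon}.$$

*Norming.* Take such a set $A$ of largest cardinality. Let $\|p\|_S=1$, and multiply $p$ by a unimodular constant so that $p(z_0)=1$ for some $z_0\in S$. By maximality, some $a\in A$ has $d(a,z_0)<\log2$. Then (2) gives $h_p(a)\le2h_p(z_0)=2\varepsilon$, so $\operatorname{Re}p(a)\ge1-\varepsilon$. $\qquad\blacksquare$

## References

1. L. V. Ahlfors, *Quasiconformal reflections*, Acta Math. 109 (1963), 291–301.
2. A. Ancona, *On strong barriers and an inequality of Hardy for domains in $\mathbb R^n$*, J. London Math. Soc. (2) 34 (1986), 274–290.
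3. V. V. Andrievskii, V. I. Belyi and V. K. Dzjadyk, *Conformal Invariants in Constructive Theory of Functions of Complex Variable*, World Federation Publishers, 1995.
4. L. Białas-Cież, D. J. Kenne, A. Sommariva and M. Vianello, *Chebyshev admissible meshes and Lebesgue constants of complex polynomial projections*, J. Comput. Appl. Math. (2024).
5. T. Bloom, L. Bos, J.-P. Calvi and N. Levenberg, *Polynomial interpolation and approximation in $\mathbb C^d$*, Ann. Polon. Math. 106 (2012), 53–81.
6. J.-P. Calvi and N. Levenberg, *Uniform approximation by discrete least squares polynomials*, J. Approx. Theory 152 (2008), 82–100.
7. F. Dai and A. Prymak, *Optimal polynomial meshes exist on any multivariate convex domain*, Found. Comput. Math. 24 (2024).
8. J. Heinonen, *Lectures on Analysis on Metric Spaces*, Springer, 2001.
9. D. Pinasco, J. P. Pinasco and M. V. Venuti, *Optimal polynomial meshes on quasicircles via conformal scale comparison*, arXiv:2611.32577; to appear in Proc. Amer. Math. Soc.
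10. D. Pinasco and M. V. Venuti, *Optimal polynomial meshes beyond geometric boundary regularity via Green sublevels*, arXiv:2608.27618.
11. Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.
12. T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.
13. J. Väisälä, *Lectures on $n$-Dimensional Quasiconformal Mappings*, Lecture Notes in Math. 229, Springer, 1971.
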